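\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{exm}[thm]{\bf Example}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fp}{mod}
\DeclareMathOperator{\proj}{proj}
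\DeclareMathOperator{\tria}{tria}
\DeclareMathOperator{\str}{str}

\begin{document}
\title{Abelian models of Frobenius categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three results: (1) every small Frobenius category is equivalent to an extension-closed subcategory of a Frobenius \emph{abelian} category, which strengthens Chen's embedding theorem; (2) every small algebraic triangulated category over a field is the stable category of a Frobenius abelian category, and over a principal ideal domain, such as $\ZZ$, it is the stable category of Cohen-Macaulay modules over a $1$-Gorenstein additive category; (3) fields are the only base rings over which abelian models always exist. For instance, the category of perfect complexes over $\ZZ/4$ has none, so the bound in (2) is optimal. These results assume neither finiteness conditions nor idempotent completeness.
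\end{abstract}

\maketitle

\section{Introduction}

The Gabriel-Quillen theorem realizes a small exact category as an extension-closed subcategory of an abelian category. For a small Frobenius category $\cA$ with subcategory $\cP$ of projective objects, Chen found a version which respects the projective-injective objects: $\cA$ is equivalent to an extension-closed subcategory of the Frobenius category $\CM(\cP)$ of Cohen-Macaulay $\cP$-modules (\cite[Theorem 4.2]{Ch}). He calls $\cA$ \emph{standard} if this embedding is dense, and he notes that Frobenius abelian categories are standard.

In general the target $\CM(\cP)$ is not abelian, and the embedding is not dense, even on stable categories. Later work has addressed denseness, with $\cP$ fixed. Iyama, Kalck, Wemyss and Yang prove that $\cP$ is Gorenstein and that the embedding is dense up to direct summands, provided that $\cA$ has a suitable subcategory of finite global dimension containing $\cP$ (\cite[Theorem 2.8]{IKWY}). Enomoto characterizes the standard Frobenius categories intrinsically, and obtains denseness for idempotent complete categories with higher kernels (\cite{En}). Factor categories which keep the stable category unchanged are studied in \cite[Section 3]{Ch} and \cite{DI, CDR}. As for abelian targets, the classical result is Happel's: the bounded derived category of a finite dimensional algebra of finite global dimension is the stable module category of its repetitive algebra (\cite{Ha}).

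We allow the projective objects to change, and ask for the strongest statements of this kind. Does every Frobenius category embed into a Frobenius abelian category? Is every algebraic triangulated category, that is, every stable category of a Frobenius category, the stable category of a Frobenius abelian category? The first answer is yes. The second is yes over a field and no over $\ZZ$. We are not aware of an earlier answer to either question.

Section 2 fixes notation and recalls Chen's theorem. In Section 3 we prove that the target of the embedding can always be made abelian. If $\cA$ is idempotent complete, the embedding can instead be made dense up to projective summands; see Theorem \ref{thm:I}. In Section 4 we work over a principal ideal domain of global dimension $d\in\{0,1\}$. We prove that \emph{every} small Frobenius category is stably equivalent to $\CM(\cQ)$ for a $d$-Gorenstein category $\cQ$; see Theorem \ref{thm:II}. For $d=0$ the category $\CM(\cQ)$ is abelian. Thus, up to stable equivalence, the hypotheses of \cite{IKWY, En} can be dropped, and no direct summands need to be added. In Section 5 we prove that over every nonzero commutative ring which is not a field, some algebraic triangulated category has no abelian model; see Theorem \ref{thm:III}.

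Several ideas come from elsewhere. The gluing in Lemma \ref{lem:enlarge} is modelled on repetitive algebras. The closest precedent for Section 4 is Positselski's theorem that the derived and coderived categories of a cofibrant dg algebra over a field coincide (\cite[Section 9]{Po}). There the underlying graded algebra is hereditary, which corresponds to Gorenstein dimension one. We lower the dimension by adjoining left inverses universally, in the spirit of Bergman (\cite{Ber}). The modules which then appear are controlled by a variant of Higman's linearization and Waldhausen's Mayer-Vietoris presentations (\cite{Wa}).

\section{Preliminaries on Cohen-Macaulay modules}

In this section we recall Chen's theorem and explain how to change its target. Throughout, $k$ is a nonzero commutative ring, and categories and functors are $k$-linear; for $k=\ZZ$ this just means additive. Small means skeletally small. The stable category of a Frobenius category $\cA$ is written $\underline{\cA}$.

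Let $\cC$ be a small additive category. A \emph{$\cC$-module} is a contravariant additive functor from $\cC$ to abelian groups, and $H_C=\Hom_\cC(-,C)$ is the module represented by $C$. We write $\Mod\cC\supseteq\fp\cC\supseteq\proj\cC$ for the categories of all, of finitely presented, and of finitely generated projective modules.

Consider morphisms $X\xrightarrow{g}Y\xrightarrow{f}Z$ in $\cC$ with $fg=0$. We call $g$ a \emph{weak kernel} of $f$ if each $u$ with $fu=0$ factors through $g$. Weak cokernels are defined dually. The pair $(g,f)$ is \emph{biexact} if $g$ is a weak kernel of $f$ and $f$ is a weak cokernel of $g$. A complex is \emph{totally acyclic} if any two consecutive differentials form a biexact pair. A module is \emph{Cohen-Macaulay} if it is isomorphic to a cocycle of a totally acyclic complex in $\proj\cC$. These modules form an extension-closed subcategory $\CM(\cC)$ of $\Mod\cC$. It is a Frobenius category whose projective objects are those of $\proj\cC$ (\cite[Lemma 4.1]{Ch}).

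If $\cC$ has weak kernels, then $\fp\cC$ is an abelian subcategory of $\Mod\cC$. We say that $\cC$ is \emph{$d$-Gorenstein} if it has weak kernels and each $M\in\fp\cC$ admits an exact sequence
$$0\to G\to P_{d-1}\to\cdots\to P_0\to M\to 0$$
with $P_i\in\proj\cC$ and $G\in\CM(\cC)$. This is a condition on right modules only. If $\cC$ is $0$-Gorenstein, then $\fp\cC=\CM(\cC)$ is a Frobenius abelian category.

Following \cite{Ch}, an extension-closed subcategory of a Frobenius category is \emph{admissible} if each of its objects $X$ fits into conflations $X\to P\to X'$ and $X''\to P'\to X$ in the subcategory, with $P,P'$ projective in the ambient category. The inclusion then induces a fully faithful triangle functor between the stable categories. An \emph{admissible embedding} is an equivalence of exact categories onto an admissible subcategory.

\begin{thm}[{\cite[Theorem 4.2]{Ch}}]\label{thm:chen}
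Let $\cA$ be a small Frobenius category and $\cP$ its subcategory of projective objects. Then $X\mapsto h_X=\Hom_\cA(-,X)|_\cP$ is an admissible embedding $\cA\to\CM(\cP)$.
\end{thm}

A \emph{complete resolution in $\cA$} is a complex in $\cP$ obtained by splicing conflations $X^n\to P^n\to X^{n+1}$, $n\in\ZZ$. It is totally acyclic in $\cP$.

\begin{lem}\label{lem:change}
Let $\cQ$ be a small additive category containing $\cP$ as a full subcategory. Suppose that all complete resolutions in $\cA$ are totally acyclic in $\cQ$. Then $X\mapsto \Phi X=h_X\otimes_\cP\cQ$ is an admissible embedding $\cA\to\CM(\cQ)$.
\end{lem}

\begin{proof}
The functor $-\otimes_\cP\cQ$ is left adjoint to restriction and preserves representable modules. Since $\cP$ is full in $\cQ$, the unit of the adjunction is invertible. Hence $\Phi$ is fully faithful. A complete resolution of $X$ stays totally acyclic in $\cQ$. So $\Phi X$ is Cohen-Macaulay, and the first left derived functor of $-\otimes_\cP\cQ$ vanishes on $h_X$. Therefore $\Phi$ is exact.

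Take an exact sequence $0\to\Phi X\to E\to\Phi Z\to0$ of $\cQ$-modules. By Theorem \ref{thm:chen} its restriction to $\cP$ comes from a conflation $X\to Y\to Z$. The counit $\Phi Y\to E$ is invertible by the five lemma. Thus the image of $\Phi$ is extension-closed, and its conflations come from $\cA$. It is admissible because $\Phi$ sends $\cP$ into $\proj\cQ$.
\end{proof}

\section{Embedding into a Frobenius abelian category}

In this section we enlarge the category of projective objects in two ways. The first makes the target in Theorem \ref{thm:chen} abelian, and the second makes it as small as possible.

\begin{thm}\label{thm:I}
Let $\cA$ be a small Frobenius category.
\begin{enumerate}
\item There is an admissible embedding of $\cA$ into a Frobenius abelian category, namely into $\fp\cQ$ for a small $0$-Gorenstein category $\cQ$.
\item Let $k=\ZZ$ and let $\cA$ be idempotent complete. There are a small additive category $\cQ$, an object $F\in\cQ$ and an admissible embedding $\Phi\colon\cA\to\CM(\cQ)$ such that each Cohen-Macaulay module is isomorphic to some $\Phi X\oplus H_F^{\oplus n}$. In particular, $\Phi$ induces a triangle equivalence between the stable categories.
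\end{enumerate}
\end{thm}

The first statement rests on the following lemma.

\begin{lem}\label{lem:enlarge}
Each small additive category $\cC$ is a full subcategory of a small additive category $\cC'$ such that biexact pairs of $\cC$ are biexact in $\cC'$, and each morphism $f$ of $\cC$ occurs in a biexact pair $(g,f)$ of $\cC'$.
\end{lem}

\begin{proof}
\emph{Step 1.} Regard $\cC$ as a subcategory of $\Mod\cC$. For each $f\colon Y\to Z$ in $\cC$, choose a direct sum $G_f$ of representable modules and a morphism $g_f\colon G_f\to Y$ whose image is the kernel of $f$. Let $\cD\subseteq\Mod\cC$ consist of the finite direct sums of objects of $\cC$ and of modules $G_f$. These modules are projective, so $g_f$ is a weak kernel of $f$ in $\cD$. For $C,C_i\in\cC$ we have $\Hom(\bigoplus C_i,C)=\prod\Hom(C_i,C)$ and $\Hom(C,\bigoplus C_i)=\bigoplus\Hom(C,C_i)$. Hence biexact pairs of $\cC$ are biexact in $\cD$.

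\emph{Step 2.} We now use covariant functors on $\cD$, and write $H^X=\Hom_\cD(X,-)$. For each $f\colon Y\to Z$ in $\cC$, choose an exact sequence $H^Z\to H^Y\to J_f$ with $J_f$ an injective functor, the first map being induced by $f$. For each finite direct sum $J$ of functors $J_f$, introduce a new object $J^\circ$. Let $\cC'$ have the objects $X\oplus J^\circ$ with $X\in\cD$. Keep the morphisms of $\cD$, and put
$$\Hom(J^\circ,X)=\Hom(H^X,J),\qquad \Hom(J_1^\circ,J_2^\circ)=\Hom(J_2,J_1),\qquad \Hom(X,J^\circ)=0.$$
Composition is induced by that of natural transformations. A biexact pair $X\to Y\to Z$ of $\cD$ gives an exact sequence $H^Z\to H^Y\to H^X$. Thus $\Hom(J^\circ,-)$ takes the pair to an exact sequence, while $\Hom(-,J^\circ)$ takes it to zero. So the pair is biexact in $\cC'$.

\emph{Step 3.} Let $u_f\colon J_f^\circ\to Y$ correspond to $H^Y\to J_f$, and set $g=(g_f,u_f)\colon G_f\oplus J_f^\circ\to Y$. Then $fg=0$. A morphism from an object of $\cD$ to $Y$ which is killed by $f$ factors through $g_f$. A morphism $J^\circ\to Y$ killed by $f$ is a map $H^Y\to J$ vanishing on the image of $H^Z$. It factors through $J_f$, since $J$ is injective. Hence $g$ is a weak kernel of $f$.

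Let $v\colon Y\to X$ satisfy $X\in\cD$ and $vu_f=0$. Then $v$ lies in the kernel of $H^Y(X)\to J_f(X)$, so it factors through $f$. As $\Hom(Y,J^\circ)=0$, we conclude that $f$ is a weak cokernel of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
(1) Starting from $\cP$, apply Lemma \ref{lem:enlarge} and its dual alternately, and let $\cQ$ be the union of the resulting sequence of categories. A pair which is biexact at some stage is biexact in $\cQ$. Hence each morphism of $\cQ$ extends, in both directions, to a totally acyclic complex. So $\cQ$ has weak kernels and each finitely presented module is Cohen-Macaulay. Now apply Lemma \ref{lem:change}.

(2) Identify $\cA$ with its image in $\CM(\cP)$. This image is closed under direct summands. For $X\in\cA$ fix a conflation $\Omega X\to P_X\to X$ with $P_X\in\cP$.

\emph{Step 1.} Let $M$ be a Cohen-Macaulay $\cP$-module outside $\cA$. We construct a module $L_M\supseteq M$ such that $\Ext^1(\cA,L_M)=0$ and the inclusion does not factor through $\proj\cP$. We use the small object argument as in \cite{ET}.

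Call $L\supseteq M$ \emph{special} if each finite set of elements of $L$ lies in a submodule $N\supseteq M$ with $N/M\in\cA$. The module $M$ is special, and so is the union of a chain of special modules. Let $L$ be special, and let $L'$ be the pushout of a morphism $\Omega X\to L$ along $\Omega X\to P_X$. As $\Omega X$ is finitely generated, any finite set of elements of $L'$ lies in the pushout $N'$ of a suitable $N$. Here $N'/M$ is an extension of $X$ by $N/M$, so $L'$ is special. Form these pushouts successively for all $X$ and all morphisms $\Omega X\to L$, and repeat the process countably often. We get a special module $L_M$ with $\Ext^1(\cA,L_M)=0$.

Suppose that $M\to L_M$ factors through $\proj\cP$. Then so does $M\to N$ for some $N$ as above. The triangle $\Omega(N/M)\to M\to N\to N/M$ shows that $M$ is a direct summand of $\Omega(N/M)\oplus P$ for some $P\in\cP$. This contradicts $M\notin\cA$.

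\emph{Step 2.} Let $L$ be the product of the $L_M$ over the isomorphism classes of such $M$. Let $\cQ$ have the objects $P\oplus F^{\oplus n}$ with $P\in\cP$, where
$$\Hom(P,F)=L(P),\qquad \Hom(F,P)=0,\qquad \End(F)=\ZZ.$$
A totally acyclic complex $P^\bullet$ in $\cP$ is totally acyclic in $\cQ$ if and only if $\Hom(P^\bullet,L)$ is acyclic. This holds for complete resolutions in $\cA$, so Lemma \ref{lem:change} provides $\Phi$. Conversely, if it holds, then each morphism $Z^0(P^\bullet)\to L$ factors through $P^0$. Hence $Z^0(P^\bullet)\in\cA$ by Step 1.

An idempotent in $\cQ$ is a triangular matrix and is conjugate to its diagonal part. So $\cQ$ is idempotent complete, that is, $\cQ\simeq\proj\cQ$. Let $Q^\bullet$ be totally acyclic in $\cQ$. The copies of $F$ form a subcomplex $G^\bullet$, and the quotient $P^\bullet$ is a complex in $\cP$. The complex $\Hom(F,G^\bullet)=\Hom(F,Q^\bullet)$ of free abelian groups is acyclic, so $G^\bullet$ is contractible. Thus $Q^\bullet\simeq P^\bullet\oplus G^\bullet$, and $P^\bullet$ is totally acyclic in $\cQ$. It follows that $Z^0(Q^\bullet)\simeq\Phi X\oplus H_F^{\oplus n}$ with $X\in\cA$.
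\end{proof}

\begin{exm}
The two statements cannot be combined. Let $\cA=\proj\ZZ$ with the split exact structure, so that $\underline{\cA}=0$. In a Frobenius abelian category with zero stable category all short exact sequences split, and all endomorphism rings are von Neumann regular. Such a category has no full subcategory equivalent to $\cA$. For this reason we ask only for a stable equivalence in the next section.
\end{exm}

\section{Frobenius abelian category from a dg category}

In this section $k$ is a principal ideal domain and $d$ is its global dimension. Thus $d=0$ if $k$ is a field, and $d=1$ otherwise. The flat $k$-modules are the torsion-free ones. Our second result reads as follows.

\begin{thm}\label{thm:II}
For each small Frobenius category $\cA$ there are a small $d$-Gorenstein additive category $\cQ$ and a triangle equivalence $\underline{\cA}\simeq\underline{\CM}(\cQ)$. In particular, if $k$ is a field, then $\underline{\cA}$ is triangle equivalent to the stable category of the Frobenius abelian category $\fp\cQ$.
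\end{thm}

We need some facts on dg modules; see \cite{Ke}. Fix a set $O$. All dg categories below have $O$ as their set of objects, and dg functors are the identity on $O$. Differentials are written $\partial$. For a dg category $\La$, let $\bC(\La)$ be the Grothendieck category of right dg modules and closed morphisms of degree zero. Let $\bK(\La)$ be the homotopy category, and let $\HOM_\La(M,N)$ be the Hom complex. We write $\bC(k)$ for the category of complexes of $k$-modules. Let $\tria(\La)$ be the smallest strictly full triangulated subcategory of $\bK(\La)$ containing the representable modules. We do \emph{not} close it under direct summands.

Denote by $c(M)$ the cone of $\Id_M$. Morphisms from shifts of $c(M)$ to $N$ correspond naturally to homogeneous elements of $\HOM_\La(M,N)$, and there is an exact sequence
\begin{equation}\label{eq:cone}
0\to M[-1]\to c(M)[-1]\to M\to0.
\end{equation}

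Call a dg module \emph{finite} if its underlying graded module is finitely generated projective, and \emph{cellular} if moreover it lies in $\tria(\La)$. Let $\cQ(\La)$ be the category of contractible finite modules. These are the finitely generated projective objects of $\bC(\La)$, and they generate it. Hence $\bC(\La)\simeq\Mod\cQ(\La)$. Short exact sequences of finite modules split as sequences of graded modules. If two terms of such a sequence are cellular, so is the third. The cellular modules form a Frobenius category with projective objects $\cQ(\La)$ and stable category $\tria(\La)$.

A dg module $M$ is \emph{resolvable} if for some $m\geq0$ there is an exact sequence
\begin{equation}\label{eq:res}
0\to F\to P_{m-1}\to\cdots\to P_0\to M\to0
\end{equation}
with $P_i\in\cQ(\La)$ and $F$ cellular. By \eqref{eq:cone} the length $m$ can always be increased. We will preserve the following property during our construction.
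\begin{itemize}
\item[(R)] The Hom complexes of $\La$ are torsion-free, and each finitely presented object of $\bC(\La)$ is resolvable.
\end{itemize}
For a dg functor $\La\to\Gamma$, the induction functor $-\otimes_\La\Gamma$ preserves finite, cellular and contractible modules. We call $\La\to\Gamma$ \emph{flat} if induction is exact. In this case induction also preserves resolvable modules and torsion-free modules.

\begin{lem}\label{lem:R}
\begin{enumerate}
\item The cokernel of a monomorphism between resolvable modules is resolvable.
\item A bounded complex of finitely generated $k$-modules is resolvable in $\bC(k)$. Hence the discrete dg category $kO$, whose only morphisms are the multiples of the identities, satisfies {\rm (R)}.
\item Let $(\La_i)_{i\leq\lambda}$ be a well-ordered chain, continuous at limit ordinals, with all $\La_i\to\La_{i+1}$ flat. Then all $\La_i\to\La_j$ are flat. If $\lambda$ is a limit ordinal and $\La_i$ satisfies {\rm (R)} for $i<\lambda$, then so does $\La_\lambda$.
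\end{enumerate}
\end{lem}

\begin{proof}
(1) By the horseshoe lemma, resolvable modules are closed under extensions. Let $M'\subseteq M$ be resolvable, and choose an epimorphism $P_0\to M$ with $P_0\in\cQ(\La)$ and resolvable kernel $N$. The kernel of $P_0\to M/M'$ is an extension of $M'$ by $N$, hence resolvable. So $M/M'$ is resolvable.

(2) Such a complex is a quotient of an object of $\cQ(k)$. The kernel is a bounded complex of finitely generated free modules, hence cellular.

(3) Filtered colimits are exact and commute with tensor products, which gives flatness. A finitely presented module over $\La_\lambda$ is described by a finite matrix of morphisms. So it is induced from a finitely presented module over some $\La_i$ with $i<\lambda$.
\end{proof}

We now describe the basic construction. Suppose that $\La$ satisfies (R), and let
$$0\to X\xrightarrow{f}Y\to C\to0$$
be an exact sequence in $\bC(\La)$ with $X,Y$ cellular and $C$ torsion-free. Let $\La\to\La_f$ be universal among the dg functors $\La\to\Gamma$ equipped with a left inverse $r$ of $f\otimes_\La\Gamma$ in $\bC(\Gamma)$. It exists: as graded modules, $X$ and $Y$ are direct summands of finite sums of shifted representable modules, so $r$ is a finite matrix. We adjoin its entries to $\La$, subject to the relations which say that $r$ maps between the given summands, is closed, and is left inverse to $f$. Closedness expresses the differentials of the entries through $\La$ and the entries themselves.

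For $M\in\bC(\La)$ put $M_f=M\otimes_\La\La_f$. Write $M(X)=\HOM_\La(X,M)$, and likewise for $Y$ and $C$. There is an exact sequence of complexes
$$0\to M(C)\to M(Y)\xrightarrow{\alpha}M(X),$$
where $\alpha$ is composition with $f$. Apply the universal property to the dg category of all $k$-linear maps between the complexes $M(a)$, $a\in O$. This gives the following description, which is all that we use about $\La_f$.
\begin{quote}
A dg $\La_f$-module is a dg $\La$-module $M$ together with a chain map $\beta\colon M(X)\to M(Y)$ satisfying $\alpha\beta=\Id$. Morphisms in $\bC(\La_f)$ are the morphisms in $\bC(\La)$ which commute with $\beta$.
\end{quote}

Call $E\in\bC(\La)$ \emph{$f$-injective} if $\alpha\colon E(Y)\to E(X)$ is surjective and $E(C)$ is injective in $\bC(k)$. An injective object $E$ of $\bC(\La)$ is $f$-injective. Indeed, $\alpha$ is surjective because $c(X)\to c(Y)$ is a monomorphism. Moreover, the functor
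$$\Hom_{\bC(k)}(-,E(C))\simeq\Hom_{\bC(\La)}(-\otimes_kC,E)$$
is exact because $C$ is flat over $k$.

\begin{lem}\label{lem:extend}
Let $E$ be $f$-injective and let $M$ be a dg $\La_f$-module.
\begin{enumerate}
\item Any monomorphism $M\to E$ in $\bC(\La)$ is $\La_f$-linear for some $\La_f$-structure on $E$.
\item Given a $\La_f$-structure on $E$, any exact sequence $0\to E\to L\to M\to0$ in $\bC(\La)$ is the restriction of an exact sequence in $\bC(\La_f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $E(C)$ is injective, $E(Y)\to E(X)$ has a section $\beta_0$. The chain map $\beta_M-\beta_0\colon M(X)\to E(C)$ extends to $\gamma\colon E(X)\to E(C)$. Take $\beta_0+\gamma$.

(2) As $X$ and $Y$ are finite, the sequence stays exact when evaluated at them. So $L(Y)\to L(X)\times_{M(X)}M(Y)$ is surjective with kernel $E(C)$, and hence it splits. This yields a section $\beta_0\colon L(X)\to L(Y)$ of $\alpha$ which is compatible with $\beta_M$. It maps $E(X)$ into $E(Y)$. Extend $\beta_E-\beta_0\colon E(X)\to E(C)$ to $\gamma\colon L(X)\to E(C)$, and take $\beta_0+\gamma$.
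\end{proof}

\begin{prop}\label{prop:key}
Keep the above assumptions.
\begin{enumerate}
\item The dg functor $\La\to\La_f$ is flat.
\item If $C$ is contractible, it is a quasi-isomorphism on all Hom complexes.
\item The dg category $\La_f$ satisfies {\rm (R)}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:extend}(1), each dg $\La_f$-module embeds into one which is injective in $\bC(\La)$. So restriction preserves injective objects, and its left adjoint is exact.

(2) Take $b\in O$, $n\in\ZZ$ and an injective cogenerator $I$ of the category of $k$-modules. Let $E$ be the coinduced dg module, for which
$$\HOM_\La(L,E)\simeq\HOM_k(L(b),I[n])$$
naturally in $L$. Then $E(Y)\to E(X)$ is surjective. The complex $E(C)$ is contractible and its components are injective, since $C$ is flat over $k$. So $E$ is $f$-injective, and by Lemma \ref{lem:extend}(1) we may choose a $\La_f$-structure on it. For $N\in\bC(\La)$ consider
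$$\Ext^1_{\bC(\La_f)}(N_f,E)\longrightarrow\Ext^1_{\bC(\La)}(N_f,E)\longrightarrow\Ext^1_{\bC(\La)}(N,E),$$
where the second map is induced by the unit $N\to N_f$. The composite is bijective, since induction and restriction are exact and adjoint. The first map is surjective by Lemma \ref{lem:extend}(2). So the second map is bijective. As a graded module $E$ is injective, whence
$$\Ext^1_{\bC(\La)}(L,E)\simeq H^1\HOM_\La(L,E)\simeq\Hom_k(H^{-n-1}L(b),I)$$
for all $L$. Thus $N\to N_f$ is a quasi-isomorphism. Now let $N$ be representable.

(3) By (1) the Hom complexes of $\La_f$ are torsion-free. A \emph{datum} $(L,W)$ consists of a finitely presented dg $\La$-module $L$ and a subcomplex $W\subseteq L(Y)$ which is finitely generated over $k$. The chain map $W\to L_f(C)$, $w\mapsto w-\beta\alpha w$, corresponds by adjunction to a morphism
$$\rho\colon W\otimes_kC_f\longrightarrow L_f$$
in $\bC(\La_f)$. Put $T(L,W)=\Cok\rho$. A morphism $T(L,W)\to N$ is thus the same as a morphism $\pi\colon L\to N$ in $\bC(\La)$ such that $\pi w=\beta\alpha\pi w$ for all $w\in W$. We proceed in four steps.

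\emph{Step 1. Each finitely presented dg $\La_f$-module has the form $T(L,W)$.}
Let $M=T(L,W)$, with its canonical morphism $\pi\colon L\to M$. A homogeneous element $u\in L(X)$ gives a morphism $c(X)[n]\to L$. Let $L'$ be its pushout along $c(X)[n]\to c(Y)[n]$. So $L'$ is finitely presented, and arises from $L$ by freely adjoining an element $v\in L'(Y)$ with $\alpha v=u$. Let $W'$ be spanned by $v$, $\partial v$ and the image of $W$. For any dg $\La_f$-module $N$ and any $x\in N(X)$, there is exactly one $y\in N(Y)$ with $\alpha y=x$ and $y=\beta\alpha y$, namely $y=\beta x$. Hence $T(L',W')\simeq M$, and $v$ maps to $\beta\pi u$. Call $(L',W')$ an \emph{enlargement} of $(L,W)$.

Consider the images in $M$ of all the modules $L'$ obtained by finitely many enlargements. They form a directed family, since two sequences of enlargements can be performed one after the other. Let $M'$ be their union. As $X$ is finite, each homogeneous element of $M'(X)$ comes from some $L'(X)$. One further enlargement shows that its image under $\beta$ lies in $M'(Y)$. So $M'$ is a dg $\La_f$-submodule containing $\pi(L)$, and therefore $M'=M$.

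Thus, after enlarging, a given homogeneous element $x$ of $M$ comes from an element $l$ of $L$. Then $M/\langle x\rangle\simeq T(L/\langle l\rangle,\overline{W})$, where the brackets denote generated dg submodules and $\overline W$ is the image of $W$. Every finitely presented dg $\La_f$-module is obtained from some $T(P,0)=P_f$, $P\in\cQ(\La)$, by killing finitely many homogeneous elements. The claim follows by induction.

\emph{Step 2. For $M=T(L,W)$ we may assume that $\alpha\pi\colon W\to M(X)$ is injective.}
The kernel $W_0$ is finitely generated over $k$. For $w\in W_0$ we have $\pi w=\beta\alpha\pi w=0$. Divide $L$ by the finitely generated dg submodule generated by the images of the maps $w\colon Y\to L$, $w\in W_0$, and replace $W$ by its image. This does not change $M$, and it replaces $W$ by $W/W_0$.

\emph{Step 3. Under this assumption $\rho$ is a monomorphism.}
By Lemma \ref{lem:extend}(1) there is a monomorphism $j\colon W\otimes_kC_f\to E$ in $\bC(\La_f)$ with $E$ injective in $\bC(\La)$. It corresponds to a chain map $\varphi\colon W\to E(C)$. Since $E(C)$ is injective, there is a chain map $\delta\colon M(X)\to E(C)$ with $\delta\alpha\pi=-\varphi$ on $W$. Give the dg $\La$-module $E\oplus M$ the $\La_f$-structure
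$$\beta(e,x)=(\beta e+\delta x,\ \beta x),\qquad e\in E(X),\ x\in M(X).$$
Then $E$ is a dg $\La_f$-submodule. The morphism $(0,\pi)\colon L\to E\oplus M$ induces $\theta\colon L_f\to E\oplus M$, and $\theta\rho$ corresponds to the chain map
$$w\longmapsto(0,\pi w)-(\delta\alpha\pi w,\ \beta\alpha\pi w)=(\varphi w,0).$$
So $\theta\rho$ is $j$ followed by the inclusion of $E$. Hence $\rho$ is a monomorphism.

\emph{Step 4. The module $M$ is resolvable.}
We have an exact sequence
$$0\to W\otimes_kC_f\to L_f\to M\to0.$$
The module $L_f$ is resolvable by (1). The module $C_f$ is the cokernel of the split monomorphism $X_f\to Y_f$, so it is cellular and torsion-free. Hence $-\otimes_kC_f$ is exact and preserves cellular modules and contractible modules. By Lemma \ref{lem:R}(2) the module $W\otimes_kC_f$ is resolvable. Now apply Lemma \ref{lem:R}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
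\emph{Step 1.} Let $O$ be a set of complete resolutions in $\cA$, one for each isomorphism class of objects. Let $\cD$ be the dg category formed by $O$ and the Hom complexes. The homotopy category of complete resolutions is triangle equivalent to $\underline{\cA}$ (\cite[4.3]{Ke}), so the Yoneda functor gives $\underline{\cA}\simeq\tria(\cD)$.

There is a quasi-isomorphism $\La_0\to\cD$ such that $\La_0$ arises from $kO$ by a well-ordered sequence of steps, each of which freely adjoins a morphism $x$ whose differential is a given cycle $z$ (\cite[Appendix B]{Dr}). One first adjoins cycles representing all cohomology classes of $\cD$, and then repeatedly kills the cycles which become boundaries in $\cD$.

Each of these steps is an instance of our construction. Indeed, a cycle $z\colon a\to b$ of degree $n$ gives a morphism $\La(-,a)[-n]\to\La(-,b)$. Let $f$ be the inclusion of $\La(-,b)$ into its cone. The cokernel of $f$ is a shifted representable module, and left inverses of $f$ correspond to morphisms $x$ with $\partial x=z$. By Lemma \ref{lem:R} and Proposition \ref{prop:key}, the dg category $\La_0$ satisfies (R).

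\emph{Step 2.} We construct flat quasi-isomorphisms $\La_0\to\La_1\to\cdots$ between dg categories satisfying (R). Given $\La_n$, well-order the isomorphism classes of monomorphisms $g\colon F\to P$ in $\bC(\La_n)$ with $F,P$ cellular and $\Cok g$ torsion-free. For each $g$ in turn, apply the construction to the morphism $f$ induced by
$$c(g)\colon c(F)\longrightarrow c(P)$$
over the dg category reached so far. Take colimits at limit ordinals. By flatness $f$ is a monomorphism between cellular modules. Its cokernel is induced from $c(\Cok g)$, so it is torsion-free and contractible. Let $\La_{n+1}$ be the final result. It has the required properties by Lemma \ref{lem:R} and Proposition \ref{prop:key}.

Over $\La_{n+1}$ each $c(g)$ splits, so $c(\Cok g)$ becomes finite. As a graded module, $\Cok g$ is a direct summand of $c(\Cok g)$. Therefore $(\Cok g)\otimes_{\La_n}\La_{n+1}$ is finite, and hence cellular.

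\emph{Step 3.} Let $\La$ be the colimit of the $\La_n$. We claim that each finitely presented dg $\La$-module has a resolution \eqref{eq:res} with $m=d$. Such a module is induced from a finitely presented module over some $\La_n$, which has a resolution \eqref{eq:res} with $m\geq d$. Suppose that $m>d$. Then the cokernel of $F\to P_{m-1}$ is torsion-free: either $k$ is a field, or $m\geq2$ and the cokernel embeds into $P_{m-2}$. By Step 2 it becomes cellular over $\La_{n+1}$, where we obtain a resolution of length $m-1$. Iterating and using flatness proves the claim.

\emph{Step 4.} Put $\cQ=\cQ(\La)$ and identify $\bC(\La)$ with $\Mod\cQ$. By Step 3 and \eqref{eq:cone}, each finitely presented module has a resolution by objects of $\cQ$. Hence $\cQ$ has weak kernels. Cellular modules are Cohen-Macaulay, since they form a Frobenius category with projective objects $\cQ$. So $\cQ$ is $d$-Gorenstein by Step 3.

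Conversely, let $M$ be Cohen-Macaulay. If $d=0$, it is cellular by Step 3. If $d=1$, take exact sequences $0\to M\to P\to M'\to0$ and $0\to F\to P_0\to M'\to0$ with $P,P_0\in\cQ$ and $F$ cellular. Schanuel's lemma gives $M\oplus P_0\simeq F\oplus P$, so $M$ is cellular. Thus $\CM(\cQ)$ is exactly the category of cellular modules.

Induction along a quasi-isomorphism is fully faithful on shifts of representable modules in the homotopy category. By d\'evissage it gives a triangle equivalence on $\tria$. Consequently
$$\underline{\CM}(\cQ)\simeq\tria(\La)\simeq\tria(\La_0)\simeq\tria(\cD)\simeq\underline{\cA}.\qedhere$$
\end{proof}

\begin{rem}
By Buchweitz's theorem, in the form given in \cite{Bel}, the category $\underline{\CM}(\cQ)$ of a $d$-Gorenstein category $\cQ$ is its singularity category $\mathbf{D}^b(\fp\cQ)/\bK^b(\proj\cQ)$. Taking $k=\ZZ$, we see that every small algebraic triangulated category is the singularity category of a $1$-Gorenstein additive category.
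\end{rem}

\section{Frobenius category without an abelian model}

In this section $k$ is again any nonzero commutative ring. We show that the existence of abelian models characterizes fields. Recall that all categories and equivalences are $k$-linear.

\begin{thm}\label{thm:III}
The following statements are equivalent:
\begin{enumerate}
\item $k$ is a field;
\item the stable category of each small Frobenius category is triangle equivalent to the stable category of a Frobenius abelian category;
\item the stable category of each small Frobenius category is equivalent, as a $k$-linear category, to the stable category of a Frobenius abelian category.
\end{enumerate}
\end{thm}

The obstruction is that a scalar acting on a Frobenius abelian category produces an abelian subcategory of the stable category.

\begin{lem}\label{lem:scalar}
Let $\cB$ be a Frobenius abelian category such that $\underline{\cB}$ has no nonzero full subcategory which is abelian. Then $z\,\Id_X\in z^2\End_\cB(X)$ for all $z\in k$ and $X\in\cB$.
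\end{lem}

\begin{proof}
Write $X[z]$ and $zX$ for the kernel and the image of $z\,\Id_X$. Let $\mathcal S\subseteq\cB$ consist of the objects $Y$ such that $zY=0$ and each morphism $P\to Y$ with $P$ projective vanishes on $P[z]$. This full subcategory is closed under finite direct sums, subobjects and quotients, so it is abelian. For $Y,Y'\in\mathcal S$ any composite $Y\to P\to Y'$ with $P$ projective is zero, since the first morphism lands in $P[z]$. Hence $\mathcal S\to\underline{\cB}$ is fully faithful, and $\mathcal S=0$.

For $P$ projective, the object $P/(zP+P[z])$ lies in $\mathcal S$. Indeed, a morphism to it from a projective object $P'$ lifts to $P$, and the lift sends $P'[z]$ into $P[z]$. So $P=zP+P[z]$ and $zP=z^2P$. By projectivity $z\,\Id_P=z^2\phi$ for some $\phi\in\End_\cB(P)$, which also gives $P[z]=P[z^2]$.

Each $X$ is a quotient of a projective object and a subobject of another. Thus $zX=z^2X$ and $X[z]=X[z^2]$. It follows that $z$ is invertible on $zX$ and that $X=X[z]\oplus zX$. This proves the lemma.
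\end{proof}

\begin{lem}\label{lem:trace}
Let $(R,\mathfrak n)$ be a commutative local ring containing an element $0\neq z\in\mathfrak n$ with $z\mathfrak n=0$. Then $\bK^b(\proj R)$ has no nonzero full subcategory which is abelian.
\end{lem}

\begin{proof}
For a chain endomorphism $g$ of a bounded complex of finitely generated free modules, put $\str(g)=\sum_n(-1)^n\operatorname{tr}(g^n)$. It depends only on the homotopy class of $g$, and $\str(uv)=\str(vu)$.

Let $Y$ be a nonzero object of a full abelian subcategory. We may assume that the differentials of $Y$ have entries in $\mathfrak n$. Let $e$ be a projection of rank one on a single component of $Y$. Then $g=ze$ is a chain map, $g\circ g=0$ and $\str(g)=\pm z\neq0$. In the abelian subcategory write $g=ip$, with $p$ an epimorphism and $i$ a monomorphism. From $ipip=0$ we get $pi=0$. Then $\str(g)=\str(pi)=0$, a contradiction.
\end{proof}

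\begin{proof}[Proof of Theorem \ref{thm:III}]
Theorem \ref{thm:II} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Suppose that $k$ is not a field, and take a nonzero element $z$ which is not a unit. We show that (3) fails.

Assume first that $z\notin z^2k$. Choose a maximal ideal $\mathfrak m$ containing the proper ideal $\{y\in k\mid yz\in z^2k\}$. Then $z\in\mathfrak m$, and $z\neq0$ in $k_\mathfrak m$. By Nakayama's lemma $z$ stays nonzero in the local ring $R=k_\mathfrak m/z\mathfrak mk_\mathfrak m$. So Lemma \ref{lem:trace} applies to $R$. The category $\bK^b(\proj R)$ is the stable category of the Frobenius category of bounded complexes over $\proj R$. If it were equivalent to $\underline{\cB}$ with $\cB$ Frobenius abelian, then Lemma \ref{lem:scalar}, applied to the object corresponding to $R$, would give $z\in z^2R=0$. This is absurd.

Assume now that $z=z^2y$. Then $e=zy$ is an idempotent different from $0$ and $1$. Choose residue fields $k_1,k_2$ of $k$ in which $e$ becomes $1$ and $0$, respectively. Let $\cA$ consist of the pairs $(V_1,V_2)$ of bounded complexes of finite dimensional vector spaces over $k_1$ and $k_2$ which have the same Euler characteristic. This is an admissible subcategory of the Frobenius category of all pairs. In $\underline{\cA}$ the idempotent $e\,\Id$ of $(k_1,k_2)$ does not split, since its image would be $(k_1,0)$. On the other hand, $e\,\Id$ splits on every object of an abelian category, and hence on every object of its stable category.
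\end{proof}

\begin{exm}
Take $k=\ZZ$ and $z=2$. Every equivalence between additive categories is additive. So the algebraic triangulated category $\bK^b(\proj\ZZ/4)$ is not equivalent, even as an abstract category, to the stable category of any Frobenius abelian category. More generally, if $k$ is a principal ideal domain which is not a field, then ``$1$-Gorenstein'' in Theorem \ref{thm:II} cannot be improved to ``$0$-Gorenstein''.

The base ring matters even for a single category. Let $k_0$ be a field. Then $\bK^b(\proj k_0[t]/(t^2))$ has a $k_0$-linear abelian model by Theorem \ref{thm:II}, but it has no $k_0[t]$-linear one.
\end{exm}

Our constructions give no control over the size of the Hom spaces of $\cQ$. We also leave open the optimal Gorenstein dimension over base rings which are not principal ideal domains.

\end{document}
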